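\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\renewcommand{\theLem}{B.\arabic{Lem}}
\newcommand{\T}{^{\rm T}}
\newcommand{\wh}{\widehat}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mB}{\mathcal B}
\newcommand{\mN}{\mathcal N}
\newcommand{\mV}{\mathcal V}
\newcommand{\Cb}{\bar C}

\title{On testing in high dimensional Poisson models with measurement error:
a short proof through one-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiang, Zhou, Liu and Ma that the
partially penalized Wald and score statistics in Poisson regression with noisy
high dimensional covariates are asymptotically noncentral chi-square. The proof
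rests on two scalar inequalities for the gradient of the nonconvex loss. One
places all stationary points near the true parameter, and the other gives them
the correct support. A single Taylor expansion then treats both tests. No
restricted eigenvalue bound or primal-dual witness is needed. The number of
covariates, the sparsity, the number of tested constraints and the $l_1$ radius
may all grow with the sample size, and the covariates may be unbounded.
\end{abstract}

\section{Introduction}\label{sec:intro}

A count outcome is often recorded together with many covariates that are
measured with error. The usual model for such an outcome $Y$, given the true
covariate vector $X$, is
\begin{equation}\label{eq:pois}
Y\mid X\sim{\rm Poisson}\{\exp(\beta_t\T X)\}.
\end{equation}
When only a noisy copy of $X$ is seen, \citet{JZLM}, hereafter JZLM, test linear
hypotheses on $\beta_t$ by minimizing a noise corrected loss with a nonconvex
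penalty. Their main result, Theorems 5 and 6 of that paper, gives the limiting
distributions of the Wald and score statistics under the null hypothesis and
under local alternatives. Our goal is a simple and complete proof of this result.

There are two obstacles. 1) The corrected loss is nonconvex and contains
exponentials of the covariates, so its Hessian is hard to control over the
feasible set. 2) The estimator must have exactly the right support before it can
be expanded. JZLM address 1) with a restricted eigenvalue bound imported from
\citet{JM}. They address 2) with a primal-dual witness, second order optimality
conditions under constraints, and a series of covering arguments.

Both obstacles become easy once we ask only for lower bounds on the derivative of
the loss in one direction. For 1), we take the direction from the truth to a
stationary point. A large value of the exponential can only increase this
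derivative, so we may truncate at a constant level, and the remaining functions
are Lipschitz. For 2), we take the direction of the coordinates that should
vanish. Along it, each summand of the derivative can decrease only by a quadratic
amount, whereas the penalty contributes a linear amount. After these two steps
the problem is a smooth estimating equation in few variables, and both statistics
are values of one quadratic form.

Section \ref{sec:related} reviews related work and Section \ref{sec:model} defines
the tests. Section \ref{sec:theory} states the conditions and results, and Section
\ref{sec:con} concludes. The theorems are proved in Appendix A, using two lemmas
proved in Appendix B.

\section{Related Works and Notations}\label{sec:related}

The corrected loss goes back to \citet{Stef} and \citet{Naka}. For covariates
without noise, partially penalized tests were developed by \citet{Shi}, who show
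that a suitable local solution exists, and by \citet{Jac}, who treats the output
of a specific algorithm. Both use a convex loss. For nonconvex losses,
\citet{LW17} obtain support recovery of all stationary points from restricted
strong convexity and a primal-dual witness, and JZLM follow this route. We know
of no other proof of the theorem of JZLM.

Several of our steps are borrowed. The use of weak convexity of the penalty in
the first order condition is from \citet{LW15}. Locating stationary points through
the directional derivative is the approach of \citet{MBM}, whose Lipschitz and
bounded gradient assumptions fail here. Truncation, contraction and peeling are a
standard combination; see \citet{NRWY} and \citet{VW}. Comparing an estimator with
the vector obtained by deleting its inactive coordinates is the idea of Lemma 1 in
\citet{FL}. \citet{Tak} uses a coordinatewise argument of this kind for a
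Huberized loss, under an extra restriction on the sparsity. The statistic that
unifies the two tests is of the $C(\alpha)$ type of \citet{Ney}. The steps
particular to the present problem are the one-sided bounds (\ref{eq:trunc}) and
(\ref{eq:oneside}), which let these tools work for the corrected Poisson loss.

\subsection*{Notations}
We write $\|\cdot\|_q$ for the $l_q$ norm of a vector. For a matrix, $\|\cdot\|_2$
is the spectral norm and $\alpha_{\min}(\cdot)$ is the smallest eigenvalue. We set
$v^{\otimes2}=vv\T$, and a subscript set restricts a vector or matrix to those
indices. The sample mean and the expectation of $f$ are $P_nf$ and $Pf$. The
symbol $\lesssim$ hides a factor that depends only on the fixed constants in
Section \ref{sec:cond}. All other quantities may depend on $n$, and $n$ is taken
sufficiently large throughout.

\section{Model, Estimation and Test Statistics}\label{sec:model}

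\subsection{Problem Formulation}
We observe $n$ independent copies of $(W,Y)$. Here $Y$ follows (\ref{eq:pois}),
$W=X+U\in\mathbb R^p$ with $p\ge2$, and $U\sim N(0,\Omega)$ is independent of
$(X,Y)$, with $\Omega$ known. Let
\[
A(\beta)=\exp(\beta\T W-\beta\T\Omega\beta/2),\qquad
\ell(\beta)=A(\beta)(W-\Omega\beta)-YW .
\]
The corrected loss is $\mL(\beta)=P_n\{A(\beta)-Y\beta\T W\}$. Its gradient and
Hessian are
\[
\nabla\mL(\beta)=P_n\ell(\beta),\qquad
\wh Q(\beta)=P_n[A(\beta)\{(W-\Omega\beta)^{\otimes2}-\Omega\}].
\]
Weighting the law of $U$ by $\exp(\beta\T U-\beta\T\Omega\beta/2)$ shifts its mean
to $\Omega\beta$. Hence
\begin{equation}\label{eq:mean}
P\ell(\beta)=E\{(e^{\beta\T X}-e^{\beta_t\T X})X\},\qquad
E\wh Q(\beta)=Q(\beta)\equiv E(e^{\beta\T X}X^{\otimes2}).
\end{equation}
In particular $P\ell(\beta_t)=0$, and $Q(\beta)$ is the Jacobian of $P\ell(\beta)$.

\subsection{Estimation under Hypotheses}
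Let $\mM$ be a set of $m$ indices and $C$ an $r\times m$ matrix. Write
$C\beta_{t\mM}=t+h_n$, so that the null hypothesis is $h_n=0$. Let $S$ be the
support of $\beta_t$ outside $\mM$, and put
\[
k=|S|,\qquad J=\mM\cup S,\qquad s=m+k,\qquad \delta=\{\log(p)/n\}^{1/4}.
\]
Define $\mB=\{\beta:\|\beta\|_1\le R_1,\|\beta\|_2\le R_2\}$ and
$\mB_0=\{\beta\in\mB:C\beta_\mM=t\}$, and consider
\begin{equation}\label{eq:prog}
\min_{\beta\in\Theta}\Big\{\mL(\beta)+\sum_{j\notin\mM}\rho_\lambda(\beta_j)\Big\},
\qquad \Theta=\mB\ \text{ or }\ \Theta=\mB_0 .
\end{equation}
A point $\beta\in\Theta$ is \emph{stationary} if
\begin{equation}\label{eq:first}
\{\nabla\mL(\beta)+\xi\}\T(b-\beta)\ge0\quad\text{for all }b\in\Theta
\end{equation}
for some $\xi$ with $\xi_\mM=0$ and $\xi_j\in\partial\rho_\lambda(\beta_j)$ for
$j\notin\mM$. Here $\partial\rho_\lambda(x)=\{\rho'_\lambda(x)\}$ for $x\ne0$ and
$\partial\rho_\lambda(0)=[-\lambda,\lambda]$. Under Condition (A) below, the
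objective is a smooth function plus a convex function, so every local minimizer
is stationary. A minimizer exists by compactness. We let $\wh\beta_a$ and
$\wh\beta$ be any stationary points for $\Theta=\mB$ and $\Theta=\mB_0$,
respectively.

\subsection{Test statistics}
Let $\Sigma(\beta)=P\ell(\beta)^{\otimes2}$, with sample version
$\wh\Sigma(\beta)=P_n\ell(\beta)^{\otimes2}$. Write $\Cb=(C,0_{r\times k})$,
$Q=Q_{JJ}(\beta_t)$ and $\Sigma=\Sigma_{JJ}(\beta_t)$, and define
\[
\Psi=\Cb Q^{-1}\Sigma Q^{-1}\Cb\T,\qquad
\wh\Psi(\beta)=\Cb\wh Q_{JJ}^{-1}(\beta)\wh\Sigma_{JJ}(\beta)\wh Q_{JJ}^{-1}(\beta)\Cb\T .
\]
With $\phi(\beta)=\Cb\wh Q_{JJ}^{-1}(\beta)\nabla_J\mL(\beta)$, the Wald and score
statistics are
\[
T_W=n(C\wh\beta_{a\mM}-t)\T\wh\Psi^{-1}(\wh\beta_a)(C\wh\beta_{a\mM}-t),\qquad
T_S=n\,\phi(\wh\beta)\T\wh\Psi^{-1}(\wh\beta)\phi(\wh\beta).
\]

\section{Theoretical Properties}\label{sec:theory}

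Set $\beta^*=\beta_t$ when $\Theta=\mB$. When $\Theta=\mB_0$, obtain $\beta^*$ from
$\beta_t$ by subtracting $C\T(CC\T)^{-1}h_n$ from the block $\mM$, so that
$C\beta^*_\mM=t$. This notation lets us treat the two programs together.

\subsection{Conditions}\label{sec:cond}
Let $c,K,\mu,\gamma$ be fixed positive constants.
\begin{enumerate}[leftmargin=3em]
\item[(A)] The penalty $\rho_\lambda$ is even and differentiable away from $0$, with
$\rho_\lambda'(0+)=\lambda$ and $\rho'_\lambda(x)=0$ for $x\ge\gamma\lambda$. The
function $\rho_\lambda(x)+\mu x^2/2$ is convex.
\item[(B1)] $\|\Omega\|_2\le K$, $\max_jE\exp(W_j^2/K^2)\le2$, and
$E\exp(u\T X)\le K$ for $\|u\|_2\le4R_2$.
\item[(B2)] $\alpha\equiv\min_{\beta\in\mB}\alpha_{\min}\{Q(\beta)\}\ge\mu+c$.
\item[(B3)] $\delta\to0$ and $s\delta\le K$.
\item[(B4)] $\|\beta_t\|_1+c\delta\le R_1\le K/\delta$ and $\|\beta_t\|_2+c\le R_2\le K$.
Moreover $\lambda\ge c\delta$ and $|\beta_{tj}|\ge(\gamma+c)\lambda$ for $j\in S$.
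\item[(B5)] The eigenvalues of $CC\T$ lie in $[c,K]$, and $\|h_n\|_2\le K\sqrt{s/n}$.
\end{enumerate}

Each condition follows from the hypotheses under which JZLM prove their theorem.
In their labels, with their $\alpha_1$ equal to $\alpha/2$, the correspondence is
as follows.
\begin{itemize}
\item Condition (A) is part of their (A1)--(A6).
\item Condition (B1) follows from their (C1)(a), which gives $|W_j|\le M_W$, and
their (C1)(b).
\item Condition (B2) follows from $\alpha_1>3\mu/4$ and the bound $\alpha\ge D_1$ in
(C1)(b).
\item Condition (B3) follows from (C4) and $n\ge c_\infty s^4\log(p)$.
\item Condition (B4) follows from $4\alpha_1\delta\le\lambda\le\alpha_1/(8R_1)$,
their minimal signal condition, and their choice of radii. They take $R_2$ to be a
constant above $\|\beta_t\|_2$, and their Theorems A.1 and A.2 require
$R_1\ge2\|\beta^*\|_1$ and $R_1\gtrsim\lambda$.
\item Condition (B5) is (C1)(d) together with their bound on $h_n$.
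\end{itemize}
The bound on $\mu$, the lower bound on $\lambda$ and the margins of the radii are
not repeated in the statements of their Theorems 3--6. They are hypotheses of
their Theorems 1, 2, A.1 and A.2, from which those results are derived. Likewise,
for the Wald test the bound on $h_n$ appears in their proof rather than in their
statement. We do not need their (C1)(c), (C2), (C3), (C5)--(C7), (D1), (D2), or
their $L_\infty$ bounds on inverse Hessians.

Two points in JZLM need care. First, their (C1)(a) read literally forces
$\Omega=0$, which their (C2) excludes. We take no advantage of this conflict. For
example, (B1) and (B2) hold for any $\Omega$ of bounded norm and any
$X\sim N(0,\Gamma)$ such that $\Gamma$ has bounded eigenvalues that are at least
$\mu+c$, because then $Q(\beta)\succeq\Gamma$. Any $p$ with $\log(p)=o(n)$ is
allowed. Second, their main text asks for a sample estimator of $\Sigma(\beta)$,
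and ours is the direct one. The alternative formula in their supplement is
inconsistent: at $\beta_t=0$ its mean is $E(W^{\otimes2})-\Omega/2$, while
$\Sigma(0)=E(W^{\otimes2})$.

All results below hold uniformly over the stationary points and over the values of
$\lambda$ allowed by (B4). Thus $\lambda$ may be chosen from the data within that
range.

\subsection{Consistency}
\begin{Th}\label{th:1}
Assume Conditions (A) and (B1)--(B5). For either program in (\ref{eq:prog}), the
stationary points $\beta$ satisfy
\[
\|\beta-\beta^*\|_2^2+\delta\|\beta_{J^c}\|_1=o_p(\delta^3).
\]
\end{Th}
This preliminary rate makes the error negligible compared with $\lambda$, even
after multiplication by $\sqrt s$. That is all we need for variable selection.

\subsection{Asymptotic linear forms}
Let $g=\nabla_J\mL(\beta_t)$.
\begin{Th}\label{th:2}
Assume Conditions (A) and (B1)--(B5). With probability tending to one, each
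program in (\ref{eq:prog}) has exactly one stationary point, and its support
outside $\mM$ is $S$. Furthermore, with remainders measured in the $l_2$ norm,
\begin{align*}
(\wh\beta_a-\beta_t)_J&=-Q^{-1}g+O_p(s^{3/2}/n),\\
(\wh\beta-\beta_t)_J&=-Q^{-1}g+Q^{-1}\Cb\T(\Cb Q^{-1}\Cb\T)^{-1}(\Cb Q^{-1}g-h_n)+O_p(s^{3/2}/n).
\end{align*}
The assertions about $\wh\beta_a$ do not require (B5).
\end{Th}
These are the expansions in Theorems 4 and 3 of JZLM, with an explicit remainder.
The sign of $h_n$ agrees with the last line of their proof of Theorem 3. Theorem
\ref{th:2} also shows that $S$ can be replaced by the selected set when computing
$T_W$ and $T_S$.

\subsection{Asymptotic distribution of the test statistics}
Define $\omega_n=-\sqrt n\,\Cb Q^{-1}g$ and
$T_0=(\omega_n+\sqrt nh_n)\T\Psi^{-1}(\omega_n+\sqrt nh_n)$. The main theorem is the
following.
\begin{Th}\label{th:3}
Assume Conditions (A) and (B1)--(B5). For $T=T_W$ and for $T=T_S$, we have
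$T-T_0=O_p(s^2/\sqrt n)=o_p(1)$ and
\[
\lim_{n\to\infty}\sup_x\big|\Pr(T\le x)-\Pr\{\chi^2(r,nh_n\T\Psi^{-1}h_n)\le x\}\big|=0,
\]
where $\chi^2(r,\nu)$ is chi-square with $r$ degrees of freedom and noncentrality $\nu$.
\end{Th}
Theorem \ref{th:3} contains Theorems 5 and 6 of JZLM, where the remainder is
$o_p(r)$. The smaller remainder $o_p(1)$ is what lets us pass from $T_0$ to $T$
when $r$ diverges.

\section{Conclusion and discussion}\label{sec:con}
The chi-square limits follow from two one-sided bounds on the gradient and one
local expansion. The sample Hessian is examined only on the $s$ relevant
coordinates and only near $\beta_t$. The only outside results used are standard
symmetrization, contraction and sub-Gaussian inequalities and a multivariate
Berry--Esseen bound. As in JZLM, the noise is Gaussian with known covariance. The
one-sided bounds use the explicit form of the correction, and we do not address
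other noise distributions.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

\subsection*{A.1\quad Definitions needed in the proofs}
Let $H=\|W_J\|_2/\sqrt s$ and define
\begin{gather*}
G=(1+Y+e^{\beta_t\T W})e^{2H},\qquad D(v)=\|v\|_2^2+\delta\|v_{J^c}\|_1,\\
d(\beta)=\sqrt s\,\|\beta-\beta_t\|_2,\qquad
\mN=\{\beta:\beta_{J^c}=0,\ d(\beta)\le1\}.
\end{gather*}
For $\beta\in\mN$ we have $|(\beta-\beta_t)\T W|\le H$, so
$A(\beta)\le e^{\beta\T W}\le e^{\beta_t\T W+H}\le G$.

\emph{Moments.} By (B1), $Ee^{u\T W}=e^{u\T\Omega u/2}Ee^{u\T X}\lesssim1$ for
$\|u\|_2\le4R_2$. Since $R_2\ge c$, every fixed moment of $|u\T W|$ and $|u\T X|$ is
bounded uniformly over unit vectors $u$. The Cauchy--Schwarz inequality then gives
$\|Q(\beta)\|_2\lesssim1$ on $\mB$. By Jensen's inequality $E\exp(H^2/K^2)\le2$, so
every fixed moment of $e^H$ is bounded. Put $q_0=4(1+c/K)$. Then
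$q_0\|\beta_t\|_2\le4R_2$ by (B4), and $E(Y^{q_0}\mid X)\lesssim1+e^{q_0\beta_t\T X}$.
Fix $q\in(4,q_0)$. H\"older's inequality yields
\begin{equation}\label{eq:G}
EG^q\lesssim1,\qquad\text{and we set }\ \eta=1-4/q\in(0,1).
\end{equation}

\emph{Rates.} Since $s\le p$, (B3) gives $s^4\log(s)\lesssim n$, and hence
$s^4/n\to0$. As $\delta^4\gtrsim1/n$, it follows that
\begin{equation}\label{eq:rates}
s^2/\sqrt n\to0,\qquad s/\sqrt n=o(\delta),\qquad s/n=o(\delta^3).
\end{equation}
By (B5), $\|\beta^*-\beta_t\|_2\lesssim\sqrt{s/n}$. Thus
$\|\beta^*-\beta_t\|_1\le d(\beta^*)=o(\delta)$, and $\beta^*\in\Theta\cap\mN$ by (B4).

\emph{The basic inequality.} By (A), $x\mapsto\partial\rho_\lambda(x)+\mu x$ is the
subdifferential of a convex function, so it is monotone. For $j\in S$ we have
$\rho_\lambda'(\beta_{tj})=0$, which gives
$\xi_j(\beta_j-\beta_{tj})\ge-\mu(\beta_j-\beta_{tj})^2$. For $j\notin J$ we use
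$\lambda\,{\rm sign}(\beta_j)\in\partial\rho_\lambda(0)$ to get
$\xi_j\beta_j\ge\lambda|\beta_j|-\mu\beta_j^2$. Therefore (\ref{eq:first}) implies that
every stationary point $\beta$ satisfies
\begin{equation}\label{eq:basic}
\nabla\mL(\beta)\T(\beta-b)+\lambda\|\beta_{J^c}\|_1\le\mu\|\beta-b\|_2^2
\end{equation}
whenever $b\in\Theta$, $b_{J^c}=0$, and $b_S$ equals either $\beta_{tS}$ or $\beta_S$.
We use (\ref{eq:basic}) once with each choice.

\subsection*{A.2\quad Proof of Theorem \ref{th:1}}
\textbf{Step i: truncation.} For $\beta\in\Theta$, write
\[
v=\beta-\beta^*,\quad z=v\T W,\quad\zeta=v\T\Omega\beta,\quad
\kappa=e^{-\beta\T\Omega\beta/2}\le1,\quad a=e^{\beta^{*\rm T}W}\le G .
\]
Then $v\T\ell(\beta)=\kappa ae^z(z-\zeta)-Yz$ and $|\zeta|\le K^2\|v\|_2\le2K^3$. For a
constant $\tau\ge2K^3$, let $\bar z=\min(z,\tau)$ and
$f_v=\kappa ae^{\bar z}(\bar z-\zeta)-Yz$. On $[\tau,\infty)$ the function
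$e^z(z-\zeta)$ is nonnegative, increasing and at most $2z^2e^z/\tau$. Hence
\begin{equation}\label{eq:trunc}
0\le v\T\ell(\beta)-f_v\le2\tau^{-1}e^{\beta\T W}(v\T W)^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $E\{e^{\beta\T W}(v\T W)^2\}\lesssim\|v\|_2^2$. Fix
$\tau$ so large that the right side of (\ref{eq:trunc}) has mean at most
$c\|v\|_2^2/2$.

Integrating the Jacobian $Q(\cdot)$ from $\beta_t$ to $\beta^*$ and from $\beta^*$ to
$\beta$ gives $v\T P\ell(\beta)\ge\alpha\|v\|_2^2-O(\sqrt{s/n})\|v\|_2$. By (B2),
\[
Pf_v\ge(\mu+c/2)\|v\|_2^2-O(\sqrt{s/n})\|v\|_2 .
\]
Now insert $v\T\nabla\mL(\beta)\ge P_nf_v$ into (\ref{eq:basic}) with $b=\beta^*$, and
use $\lambda\ge c\delta$. Every stationary point satisfies
\begin{equation}\label{eq:DZ}
D(v)\lesssim Z(v)\equiv\sqrt{s/n}\,\|v\|_2+|(P_n-P)f_v| .
\end{equation}

\textbf{Step ii: peeling.} We have
\[
f_v=\kappa a\,\bar ze^{\bar z}-\kappa\zeta a\,(e^{\bar z}-1)-Yz-\kappa\zeta a .
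\]
As functions of $z$, the factors $\bar ze^{\bar z}$, $e^{\bar z}-1$ and $z$ vanish at
$0$ and have bounded Lipschitz constants. The coefficients $\kappa$ and
$\kappa\zeta$ are bounded and do not depend on the observation. Apply Lemma
\ref{lem:max} to the first three terms. For the last term, use
$|\zeta|\lesssim\|v\|_2$ and $E|(P_n-P)a|\lesssim n^{-1/2}$. For every $x>0$ this gives
\[
E\sup\{Z(v):\beta^*+v\in\Theta,\ D(v)\le x\}\lesssim\sqrt{xs/n}+x\delta^\eta .
\]
Fix $\epsilon\in(0,1)$ and let $x_l=2^l\epsilon\delta^3$. On $\Theta$ we have
$D(v)\le4R_2^2+\delta R_1\lesssim1$. Thus only $O[\log\{1/(\epsilon\delta^3)\}]$ of the
shells $x_{l-1}<D(v)\le x_l$, $l\ge1$, are nonempty. If the $l$th shell contains a
stationary point, then by (\ref{eq:DZ}) the supremum above with $x=x_l$ is
$\gtrsim x_l$. Markov's inequality and a sum over $l$ bound the probability that
some stationary point has $D(v)>\epsilon\delta^3$ by a constant times
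\[
\sqrt{s/(\epsilon n\delta^3)}+\delta^\eta\log\{1/(\epsilon\delta^3)\}.
\]
This tends to zero by (\ref{eq:rates}). \qed

\subsection*{A.3\quad Proof of Theorem \ref{th:2}}
Let $\beta$ be any stationary point. Theorem \ref{th:1}, (B3) and (\ref{eq:rates})
give $d(\beta)=o_p(\delta)$. The assertions below hold with probability tending to
one, simultaneously for all such $\beta$.

\textbf{Step i: the support.} Let $b$ be $\beta$ with the coordinates in $J^c$ set to
zero, and let $u=\beta-b$. Then $b\in\Theta$, $d(b)\le d(\beta)$ and
$\|u\|_2\le d(\beta)$. In particular $b\in\mN$ and $\sigma^2\equiv u\T\Omega u\le1$. With
$y=u\T(W-\Omega b)-\sigma^2/2$ we have $A(\beta)=A(b)e^y$, so
\begin{align}
u\T\{\ell(\beta)-\ell(b)\}&=A(b)\{e^y(y-\sigma^2/2)-(y+\sigma^2/2)\}\nonumber\\
&=A(b)\{y(e^y-1)-\sigma^2(e^y+1)/2\}\ \ge\ -5\sigma^2G.\label{eq:oneside}
\end{align}
Indeed, the last brace is nonnegative for $y\ge2$, and it is at least
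$-\sigma^2(e^2+1)/2$ for $y\le2$. Average (\ref{eq:oneside}) over the sample and
substitute in (\ref{eq:basic}). Since $\|u\|_2^2\le\|u\|_2\|u\|_1$, we obtain
\[
\big\{\lambda-\|\nabla\mL(b)\|_\infty-(\mu+5KP_nG)\|u\|_2\big\}\|u\|_1\le0 .
\]
Both subtracted terms are $o_p(\delta)$, by Lemma \ref{lem:local} and $P_nG=O_p(1)$.
As $\lambda\ge c\delta$, we conclude that $u=0$.

\textbf{Step ii: the estimating equation.} We now have
$\|\beta-\beta_t\|_1\le d(\beta)=o_p(\delta)$. By (B4), $\beta$ is interior to $\mB$
and $|\beta_j|>\gamma\lambda$ for $j\in S$. Thus its support outside $\mM$ is $S$, and
$\xi_J=0$. From here on we identify vectors supported on $J$ with elements of
$\mathbb R^s$. Let $\mV=\mathbb R^s$ if $\Theta=\mB$, and $\mV=\ker\Cb$ if $\Theta=\mB_0$.
Condition (\ref{eq:first}) gives
\begin{equation}\label{eq:ee}
w\T\nabla_J\mL(\beta)=0\quad\text{for all }w\in\mV .
\end{equation}
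By Lemma \ref{lem:local}, $\wh Q_{JJ}\succeq(\alpha/2)I$ on the convex set
$\{b\in\mN:d(b)\le\delta\}$, which contains $\beta_t$ and all stationary points. The
difference $w$ of two stationary points lies in $\mV$. Subtracting their equations
(\ref{eq:ee}) gives $0\ge(\alpha/2)\|w\|_2^2$, which proves uniqueness.

\textbf{Step iii: the expansion.} Let $\bar Q$ be the average of $\wh Q_{JJ}$ over
the segment from $\beta_t$ to $\beta$, so that
\begin{equation}\label{eq:taylor}
\nabla_J\mL(\beta)=g+\bar Q(\beta-\beta_t).
\end{equation}
Here $E\|g\|_2^2={\rm tr}(\Sigma)/n\lesssim s/n$ by Lemma \ref{lem:local}. Taking
$w=\beta-\beta^*\in\mV$ in (\ref{eq:ee}) yields
\[
(\alpha/2)\|w\|_2\le\|g+\bar Q(\beta^*-\beta_t)\|_2=O_p(\sqrt{s/n}).
\]
Hence $\beta-\beta_t$ and $\nabla_J\mL(\beta)$ are both $O_p(\sqrt{s/n})$, and
$d(\beta)=O_p(s/\sqrt n)$. Lemma \ref{lem:local} now gives
\begin{equation}\label{eq:mats}
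\|\bar Q-Q\|_2+\|\wh Q_{JJ}(\beta)-Q\|_2+\|\wh\Sigma_{JJ}(\beta)-\Sigma\|_2=O_p(s/\sqrt n).
\end{equation}
Therefore (\ref{eq:taylor}) becomes
\begin{equation}\label{eq:key}
\beta-\beta_t-Q^{-1}\nabla_J\mL(\beta)=-Q^{-1}g+O_p(s^{3/2}/n).
\end{equation}
For $\wh\beta_a$, the gradient $\nabla_J\mL$ vanishes by (\ref{eq:ee}), which gives the
first expansion. Condition (B5) was not used in this case. For $\wh\beta$,
(\ref{eq:ee}) gives $\nabla_J\mL(\wh\beta)=\Cb\T\nu$ for some $\nu\in\mathbb R^r$.
Multiplying (\ref{eq:key}) by $\Cb$ and using $\Cb(\wh\beta-\beta_t)=-h_n$, we find
\[
\nu=(\Cb Q^{-1}\Cb\T)^{-1}(\Cb Q^{-1}g-h_n)+O_p(s^{3/2}/n).
\]
Substituting in (\ref{eq:key}) gives the second expansion. \qed

\subsection*{A.4\quad Proof of Theorem \ref{th:3}}
\textbf{Step i: both statistics are close to $T_0$.} Given $(X,W)$, the vector
$\ell(\beta_t)$ has covariance $e^{\beta_t\T X}W^{\otimes2}$. Hence
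$\Sigma\succeq E(e^{\beta_t\T X}W_J^{\otimes2})\succeq Q$, so
$\Psi\succeq\Cb Q^{-1}\Cb\T$ and $\|\Psi^{-1}\|_2\lesssim1$. The matrices $\Cb$, $Q^{-1}$
and $\Sigma$ also have bounded norms. For $\beta=\wh\beta_a$ or $\beta=\wh\beta$,
(\ref{eq:mats}) thus gives $\|\wh\Psi^{-1}(\beta)-\Psi^{-1}\|_2=O_p(s/\sqrt n)$. Define
\[
F(\beta)=\sqrt n\{\Cb\beta-t-\phi(\beta)\}.
\]
Because $\phi(\wh\beta_a)=0$ and $\Cb\wh\beta=t$, the statistics $T_W$ and $T_S$ are the
values of $F(\beta)\T\wh\Psi^{-1}(\beta)F(\beta)$ at $\wh\beta_a$ and $\wh\beta$. By
(\ref{eq:mats}), we may replace $Q^{-1}$ on the left of (\ref{eq:key}) by
$\wh Q_{JJ}^{-1}(\beta)$ without changing the order of the remainder. Multiplying by
$\sqrt n\,\Cb$ and using $\Cb\beta_t=t+h_n$, we get in both cases
\[
F(\beta)=\omega_n+\sqrt nh_n+O_p(s^{3/2}/\sqrt n).
\]
Since $\|\omega_n+\sqrt nh_n\|_2=O_p(\sqrt s)$, it follows that
$T-T_0=O_p(s^2/\sqrt n)$, which is $o_p(1)$ by (\ref{eq:rates}).

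\textbf{Step ii: the distribution.} We use Theorem 1.1 of \citet{Ben}. It states
that if $z_1,\dots,z_n\in\mathbb R^r$ are independent and centered, and their sum has
covariance $I_r$, then the probabilities that $\sum_iz_i$ and $N(0,I_r)$ assign to any
convex set differ by at most an absolute constant times $r^{1/4}\sum_iE\|z_i\|_2^3$.

Take $z_i=-n^{-1/2}\Psi^{-1/2}\Cb Q^{-1}\ell_{iJ}(\beta_t)$, where $\ell_i$ is $\ell$ at
the $i$th observation. Their sum is $\Psi^{-1/2}\omega_n$. By Lemma \ref{lem:local},
each coordinate of $z_i$ has fourth moment $O(n^{-2})$. Thus
$E\|z_i\|_2^3\lesssim(r/n)^{3/2}$, and the bound is $O(r^{7/4}/\sqrt n)=o(1)$ because
$r\le s$. Applying it to balls centered at $-\sqrt n\Psi^{-1/2}h_n$ proves the
distributional claim for $T_0$.

Finally, $\chi^2(r,\nu)$ is the sum of $\{N(0,1)+\sqrt\nu\}^2$ and an independent
variable. The squaring map pulls an interval of length $\epsilon$ back to a set of
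measure at most $2\sqrt\epsilon$. So $\chi^2(r,\nu)$ gives such an interval
probability at most $\sqrt\epsilon$, whatever $r$ and $\nu$ are. The supremum in the
theorem is therefore at most $o(1)+\Pr(|T-T_0|>\epsilon)+\sqrt\epsilon$. Let
$n\to\infty$ and then $\epsilon\to0$. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B}

\subsection*{B.1\quad A Lemma on Weighted Averages}
Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, independent of the
data. We use three standard inequalities. Symmetrization \citep[Lemma 2.3.1]{VW}
gives $E\sup_f|(P_n-P)f|\le2E\sup_f|P_n(\varepsilon f)|$. Contraction
\citep[Theorem 4.12]{LT} gives
$E\sup_x|\sum_i\varepsilon_i\varphi_i(x_i)|\le2E\sup_x|\sum_i\varepsilon_ix_i|$, where $x$
ranges over a bounded subset of $\mathbb R^n$ and each $\varphi_i$ is $1$-Lipschitz with
$\varphi_i(0)=0$. The sub-Gaussian maximal inequality \citep[Section 2.2]{VW} gives
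$E\max_{j\le p}|(P_n-P)V_j|\lesssim\sigma\sqrt{\log(p)/n}$ if $E\exp(V_j^2/\sigma^2)\le2$
for all $j$.

\begin{Lem}\label{lem:max}
Let $w$ be a function of an observation and its sign, with $|w|\le G$. Then
\begin{equation}\label{eq:max}
E\max_jP_nW_j^2\lesssim1,\qquad E\|(P_n-P)(wW)\|_\infty\lesssim\delta^{1+\eta}.
\end{equation}
If $w$ depends only on the observation and $\psi$ is $L$-Lipschitz with $\psi(0)=0$,
then for all $x>0$,
\[
E\sup_{D(v)\le x}|(P_n-P)\{w\psi(v\T W)\}|\lesssim L\big(\sqrt{xs/n}+x\delta^\eta\big).
\]
\end{Lem}
\begin{proof}
By Jensen's inequality and (B1),
\[
\exp\big(nK^{-2}E\max_jP_nW_j^2\big)\le\sum_jE\exp(nK^{-2}P_nW_j^2)\le2^np .
\]
This gives the first bound, as $\log(p)\le n$. For the second, split $w$ according to
whether $|w|\le M$. The bounded part contributes $O(M\delta^2)$ by the maximal
inequality. By the Cauchy--Schwarz inequality and (\ref{eq:G}), the other part
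contributes at most
\[
2\{E(w^21_{|w|>M})\}^{1/2}(E\max_jP_nW_j^2)^{1/2}\lesssim M^{1-q/2}.
\]
With $M=\delta^{-4/q}$, both contributions are $O(\delta^{1+\eta})$.

For the last claim, symmetrize. Then, conditionally on the data, apply contraction
to the points $(w_iv\T W_i)_{i\le n}$ with $\varphi_i(y)=w_i\psi(y/w_i)/L$, taking
$\varphi_i=0$ if $w_i=0$. This bounds the left side by
\[
4L\,E\sup_{D(v)\le x}|v\T P_n(\varepsilon wW)|
\le4L\big\{\sqrt x\,E\|P_n(\varepsilon wW_J)\|_2+(x/\delta)E\|P_n(\varepsilon wW)\|_\infty\big\}.
\]
The vector $\varepsilon wW$ is centered and its coordinates have bounded variances. So
the first expectation is $O(\sqrt{s/n})$, and the second is $O(\delta^{1+\eta})$ by
(\ref{eq:max}).
\end{proof}

\subsection*{B.2\quad A Lemma on the Criterion Function}
\begin{Lem}\label{lem:local}
For unit vectors $u$, $E\{u\T\ell(\beta_t)\}^4\lesssim1$, and so $\|\Sigma\|_2\lesssim1$.
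Uniformly over $\beta\in\mN$,
\begin{gather*}
\|\nabla\mL(\beta)\|_\infty=O_p\{\delta^{1+\eta}+d(\beta)\},\\
\|\wh Q_{JJ}(\beta)-Q\|_2+\|\wh\Sigma_{JJ}(\beta)-\Sigma\|_2=O_p\{s/\sqrt n+d(\beta)\}.
\end{gather*}
\end{Lem}
\begin{proof}
For a unit vector $u\in\mathbb R^p$ let $V_u=1+|u\T W|$. On $\mN$ we have $A\le G$ and
$|u\T(W-\Omega\beta)|\lesssim V_u$, so $|u\T\ell(\beta)|\lesssim GV_u$. The moment bound
follows from (\ref{eq:G}) and H\"older's inequality.

We first take $\beta=\beta_t$. By (\ref{eq:mean}),
\[
\nabla\mL(\beta_t)=(P_n-P)[\{A(\beta_t)-Y\}W]-\Omega\beta_t(P_n-P)A(\beta_t).
\]
Its sup-norm is $O_p(\delta^{1+\eta})$, by (\ref{eq:max}) and $n^{-1/2}\lesssim\delta^2$.
Next, consider the summands of $\wh Q_{JJ}(\beta_t)$, $\wh\Sigma_{JJ}(\beta_t)$ and
$P_n(G^2W_J^{\otimes2})$. Their $(j,l)$ entries are
$\lesssim G^2(1+|W_j|)(1+|W_l|)$, which has bounded second moment because $q>4$. By
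Chebyshev's inequality for the Frobenius norm, each of these three $s\times s$
matrices is within $O_p(s/\sqrt n)$ of its mean. This proves the claims at $\beta_t$.
Since $\|P(G^2W_J^{\otimes2})\|_2\lesssim1$, it also gives the first of the bounds
\begin{equation}\label{eq:env}
\sup_{\|u\|_2=1,\ u_{J^c}=0}P_n(G^2V_u^2)=O_p(1),\qquad\max_jP_n\{G(1+|W_j|)\}=O_p(1).
\end{equation}
The second follows from the Cauchy--Schwarz inequality and (\ref{eq:max}).

Now let $\beta\in\mN$, $v=\beta-\beta_t$ and $d=d(\beta)$. Let $\partial$ denote the
derivative in $\theta$ along $b=\beta_t+\theta v$, $0\le\theta\le1$. We have
$|v\T(W-\Omega b)|\lesssim d(1+H)\le de^H$ and $A(b)\le e^{\beta_t\T W+H}$. Hence
\[
|\partial A|=A(b)|v\T(W-\Omega b)|\lesssim dG,\qquad
|\partial\,u\T(W-\Omega b)|=|u\T\Omega v|\lesssim d .
\]
The product rule gives $|\partial\,u\T\ell|\lesssim dGV_u$ and
\[
\big|\partial\big(A[\{u\T(W-\Omega b)\}^2-u\T\Omega u]\big)\big|+|\partial(u\T\ell)^2|\lesssim dG^2V_u^2 .
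\]
Integrate over $\theta$, average over the sample, and apply (\ref{eq:env}). For the
gradient, let $u$ range over the coordinate vectors. For the two symmetric matrices,
let $u$ range over the unit vectors supported on $J$. In each case the change from
$\beta_t$ to $\beta$ is at most $d(\beta)$ times an $O_p(1)$ variable that does not
depend on $\beta$.
\end{proof}

\end{document}
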